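# Complete and time-optimal Einstein–de Haas effect in a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

In the Einstein–de Haas effect, a change of magnetization sets a body into rotation. The effect has been observed in a europium condensate, where the dipolar interaction moves part of the atoms into spin components that carry vortices. Here we determine how much angular momentum can be transferred, and how fast, in three-dimensional spinor-dipolar Gross–Pitaevskii theory. We prove that the orbital angular momentum per atom never exceeds $\hbar F(1-\cos\Omega t)$ for $t\le\pi/\Omega$, where $F$ is the atomic spin and $\Omega$ depends on the cloud only through its peak density. We then construct ring traps that attain this bound to any accuracy, for every spin, atom number and set of scattering lengths. The whole gas ends in the oppositely polarized state with $2F$ quanta of circulation, which is 12 for europium. Complete transfer is also possible in a static trap with a single pulse of a uniform magnetic field.

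The Einstein–de Haas (EdH) effect converts spin into mechanical angular momentum (*1*). Matsui *et al.* observed it in a Bose–Einstein condensate (BEC) of spin-6 europium held in a nearly spherical trap at nanotesla fields (*2*). The magnetic dipole-dipole interaction (MDDI) carried atoms from $m=-6$ into several neighboring sublevels, and interferometry revealed a singly quantized vortex in the $m=-5$ component. This transfer is partial. Angular momentum conservation allows $2F\hbar=12\hbar$ per atom, which would require every atom to reach $m=+6$.

The effect was predicted through simulations of chromium (*3*, *4*). Resonant and oscillating fields were then found to enlarge it (*5–7*). For example, a simulation of $5\times10^4$ spin-1 atoms at resonance gave peak populations of $1.5\times10^4$ and $6\times10^3$ in the two vortex components (*6*). Recent work treats spin-orbit exchange in toroidal droplets (*8*, *9*). These studies concern particular parameters and rely on numerics or on few-mode and variational models. To our knowledge, none establishes a sharp limit on the rate of transfer or proves that the transfer can be complete. Vortices of charge $2F$ can be imprinted by other means (*10*, *11*), but the spin-orbit coupling is then supplied by an inhomogeneous external field.

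In this work we settle both questions in the mean-field theory used in (*2*), extended to arbitrary contact interactions. We first prove a speed limit that holds in every trap. We next show that a gas in a thin ring behaves as one classical spin, with a controlled error. Solving the motion of that spin gives a complete transfer in a static trap and a second protocol that reaches the speed limit. All results are analytical.

## Model of the atomic gas

Consider $N$ bosons of mass $M$ and integer spin $F\ge1$, with wavefunction $\Psi=(\Psi_F,\dots,\Psi_{-F})^{\mathrm T}$, density $n=\Psi^\dagger\Psi$ and spin density $\mathbf f=\Psi^\dagger\mathbf F\Psi$. The Gross–Pitaevskii (GP) equation is

$$
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2M}+V(\mathbf r,t)+g_F\mu_{\rm B}\mathbf B(t)\cdot\mathbf F+\kappa\big((P-\tfrac13)\mathbf f\big)\cdot\mathbf F\Big]\Psi+\mathcal C(\Psi).\tag{1}
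$$

The trap $V$ is spin independent and may include hard walls. The field $\mathbf B$ is uniform, and $\kappa=\mu_0(g_F\mu_{\rm B})^2$. The operator $P=\nabla\Delta^{-1}\nabla\cdot$ has Fourier symbol $\mathbf k\mathbf k^{\mathrm T}/k^2$ and is the orthogonal projection onto gradient fields in $L^2(\mathbb R^3)$. The term containing it is the dipole field of (*2*) written in Fourier form.

The contact term is

$$
\mathcal C(\Psi)_m=\sum_{m'}\Psi_{m'}^*\,[G(\Psi\otimes\Psi)]_{mm'},\qquad G=\sum_{S=0,2,\dots,2F}g_S\Pi_S ,
$$

where $\Pi_S$ projects onto total spin $S$ and $g_S=4\pi\hbar^2a_S/M$. The scattering lengths $a_S$ are arbitrary real numbers. This generality matters for europium, where only $a_{12}$ was known in (*2*). We use two properties of $\mathcal C$.

1. It exerts no torque. Indeed, $\Psi^\dagger F_j\mathcal C(\Psi)=\frac12\langle\Psi\otimes\Psi,(F_j\otimes1+1\otimes F_j)G\,\Psi\otimes\Psi\rangle$ is real, because $G$ commutes with the total spin.
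2. If $\Psi$ is spin coherent, meaning fully polarized along some direction, then $\Psi\otimes\Psi$ has total spin $2F$. Hence $\mathcal C(\Psi)=g_{2F}\,n\Psi$.

We use cylindrical coordinates $(\rho,\phi,z)$, and $\langle\cdot\rangle$ denotes an expectation value per atom. Suppose that the trap is axisymmetric, $\mathbf B$ is along $z$, and the gas starts in $m=-F$ with no orbital angular momentum. Neither the trap nor the field then exerts a torque about $z$, and the transferred angular momentum per atom, in units of $\hbar$, is

$$
\ell(t)\equiv-\langle L_z\rangle/\hbar=F+\langle F_z\rangle\in[0,2F].\tag{2}
$$

We call the transfer complete when $\ell=2F$.

## Speed limit of spin relaxation

Define $\vartheta(t)\in[0,\pi]$ by $\langle F_z\rangle=-F\cos\vartheta$. For a density $n_0$, put

$$
\Omega=\frac{\kappa Fn_0}{2\hbar}.\tag{3}
$$

**Theorem 1 (speed limit).** *Let $\Psi$ be a finite-energy solution of Eq. 1 in any trap, with $\mathbf B(t)$ along $z$ and $n\le n_0$ throughout the evolution. Then $|\vartheta(t)-\vartheta(0)|\le\Omega t$. In particular, in the setting of Eq. 2,*

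$$
\ell(t)\le F(1-\cos\Omega t),\qquad 0\le t\le\pi/\Omega.\tag{4}
$$

*Proof.* Only the MDDI changes $\int f_z$. Since $\mathbf f\times\mathbf f=0$, we may replace $P-\frac13$ by $P-\frac12$ in the torque:

$$
\frac{d}{dt}\int f_z\,d^3r=\frac\kappa\hbar\int\big[(P-\tfrac12)\mathbf f\times\mathbf f\big]_z\,d^3r .
$$

The operator $2P-1$ is a reflection and preserves the $L^2$ norm. The right side is therefore at most $(\kappa/2\hbar)\|\mathbf f\|\,\|\mathbf f_\perp\|$ in magnitude, where $\mathbf f_\perp=(f_x,f_y)$.

From $|\mathbf f|\le Fn$ we obtain $\|\mathbf f\|^2\le n_0NF^2$ and

$$
|\mathbf f_\perp|^2\le n\,(F^2n-f_z^2/n)\le n_0\,(F^2n-f_z^2/n).
$$

The Cauchy–Schwarz inequality gives $\int f_z^2/n\ge(\int f_z)^2/N$, so that $\|\mathbf f_\perp\|^2\le n_0NF^2\sin^2\vartheta$. Combining these estimates,

$$
\Big|\frac{d}{dt}\cos\vartheta\Big|\le\Omega\sin\vartheta .
$$

For every $0<\lambda<1$, the function $\arccos(\lambda\cos\vartheta)$ thus changes at a rate of at most $\Omega$. Letting $\lambda\to1$ proves the claim. ∎

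The bound has the form of the Mandelstam–Tamm inequality (*12*), and the reflection $2P-1$ is a familiar tool in the theory of composites (*13*).

A spherical cloud falls far short of Eq. 4. For the Thomas–Fermi density $n=n_0(1-r^2/r_0^2)$, solving Poisson's equation gives $|(Pn\mathbf e_z)_\perp|=2n_0\rho|z|/(5r_0^2)$ inside the cloud, while $\langle\rho^2z^2\rangle=2r_0^4/63$. To leading order in time,

$$
\ell=\frac F2\Big(\frac{\kappa Ft}{\hbar}\Big)^2\big\langle|(Pn\mathbf e_z)_\perp|^2\big\rangle=\frac{32}{1575}\cdot\frac{F\Omega^2t^2}{2}.
$$

This is about 2% of the limit. Moreover, the transverse field has opposite signs above and below the plane $z=0$, so it tips the spins of the two halves in opposite directions. A ring with a tilted cross section avoids this.

## Spin dynamics in a thin ring

Take a ring of radius $R$ whose cross section is a disc of radius $w$ with a hard wall. Write $\rho=R+wy_1$ and $z=wy_2$, with $y$ in the unit disc $D$. Inside the wall, let $V=\hbar^2v(y,t)/(2Mw^2)$ with $v$ smooth. This trap is axisymmetric at all times. Define

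$$
\bar n=\frac{N}{2\pi Rw^2},\qquad\omega=\frac{\kappa F\bar n}{\hbar},\qquad\eta=\frac wR,\qquad\varepsilon=\frac{2Mw^2\omega}{\hbar}=\frac{12Na_{\rm dd}}{FR},
$$

where $a_{\rm dd}=\kappa F^2M/(12\pi\hbar^2)$ is the dipolar length. We measure length in units of $w$ and time in units of $1/\omega$, and set $\Psi=\sqrt{\bar n}\,\Phi$.

Let $e(t)$ be the lowest Dirichlet eigenvalue of $-\Delta_y+v$ on $D$, and let $\chi(y,t)>0$ be its normalized eigenfunction. After removal of a global phase, Eq. 1 reads

$$
i\partial_t\Phi=\varepsilon^{-1}(-\Delta+v-e)\Phi+\mathbf b(t)\cdot\mathbf F\Phi+\mathcal N(\Phi),\tag{5}
$$

with $\mathbf b=g_F\mu_{\rm B}\mathbf B/(\hbar\omega)$ and

$$
\mathcal N(\Phi)=\frac{\mathcal C(\Phi)}{\kappa F}+\frac1F\big((P-\tfrac13)\Phi^\dagger\mathbf F\Phi\big)\cdot\mathbf F\Phi .
$$

The transverse density $\nu=\chi^2$, extended by zero outside $D$, defines a demagnetizing tensor

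$$
A_{ij}(t)=\int\frac{k_ik_j}{k^2}\,|\hat\nu(k,t)|^2\,\frac{d^2k}{(2\pi)^2},\qquad i,j=1,2.\tag{6}
$$

We regard it as the $3\times3$ matrix $A=\sum A_{ij}\mathbf e_i\mathbf e_j^{\mathrm T}$, with $\mathbf e_1=\mathbf e_\rho$ and $\mathbf e_2=\mathbf e_z$. At each angle $\phi$, let a normalized spinor $\zeta(\phi,t)$ evolve by

$$
i\partial_t\zeta=(\mathbf b+A\mathbf s)\cdot\mathbf F\zeta+\gamma\Big(\int\chi^4d^2y\Big)\zeta,\qquad\mathbf s=\frac{\zeta^\dagger\mathbf F\zeta}{F},\tag{7}
$$

where $\gamma=g_{2F}/(\kappa F)-F/3$. This evolution is a spin rotation times a phase. A spin-coherent $\zeta$ therefore remains coherent, and its direction obeys

$$
\partial_t\mathbf s=(\mathbf b+A\mathbf s)\times\mathbf s.\tag{8}
$$

We measure errors in a norm $\|\cdot\|_X$, defined in Appendix A. It controls the $L^2$ norm, the maximum norm and the angular derivative, uniformly in the radius of the ring. Put

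$$
\delta_R=\varepsilon+\eta^2/\varepsilon+\eta\ln(1/\eta),\qquad\eta\le1/8 .
$$

**Theorem 2 (reduction to a classical spin).** *Fix $F$, the ratios $g_S/\kappa$, a time $T$, the potential $v$, a number $\Lambda$, and a smooth periodic spin-coherent $\zeta(\phi,0)$. There are constants $C,\delta_*>0$, independent of $\varepsilon$ and $\eta$, with the following property. If $\mathbf b$ is piecewise continuous with $\int_0^T|\mathbf b|\,dt\le\Lambda$, and*

$$
\delta\equiv\delta_R+\|\Phi(0)-\chi(0)\zeta(0)\|_X\le\delta_*,
$$

*then Eq. 5 has a unique solution in $X$ on $[0,T]$, and $\|\Phi(t)-\chi(t)\zeta(t)\|_X\le C\delta$ there.*

The proof is in Appendices A to C. Neither the initial error nor the field needs to be axisymmetric. If $N$ and $\bar n$ are fixed and $R\to\infty$, then $\varepsilon\propto R^{-1}$ and $\eta\propto R^{-3/2}$. Thus $\delta_R=O(1/R)$ while $\omega$ stays constant.

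A single-domain description of a straight dipolar condensate was used in (*14*), and rigorous dimension reductions are known for scalar gases (*15–17*). The feature of the ring that we exploit is that the axes of $A$ turn with $\phi$. For an axial field and $\zeta(\phi,0)=|{-F}\rangle$, rotational covariance of Eq. 7 gives

$$
\zeta(\phi,t)=e^{-i\phi(F_z+F)}\zeta(0,t).\tag{9}
$$

This is the symmetry class identified in (*3*); a texture of the same form serves as a variational ansatz in (*9*). The components $(s_\rho,s_\phi,s_z)$ are then independent of $\phi$ and obey Eq. 8 in the local frame. When $\mathbf s$ reaches $+\mathbf e_z$, Eq. 9 forces $\zeta=e^{-2iF\phi}|F\rangle$ up to a constant phase. Reversing this one classical spin is therefore a complete EdH transfer.

From now on the gas starts in the vortex-free state $(1+\eta y_1)^{-1/2}\chi|{-F}\rangle$. When $a_{2F}\ge a_{\rm dd}$, as for europium, it may equally start in the interacting polarized ground state. Both states lie within $O(\delta_R)$ of $\chi|{-F}\rangle$ (Appendix D).

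## Complete angular momentum transfer

Let the trap be static, with a cross section whose tensor $A_{ij}$ is not a multiple of the identity. Turn the cross section so that its principal axes lie at $45^\circ$ to the $z$ axis:

$$
A_{11}=A_{22}=\alpha,\qquad A_{12}=\beta,\qquad0<\beta\le\alpha .
$$

Define

$$
\tau=\int_0^\pi\frac{d\theta}{\sqrt{\beta\,[\alpha+\beta+(\alpha-\beta)\sin^2\theta]}}.\tag{10}
$$

The protocol has three steps:

1. Hold the gas at zero field for a time $\tau$.
2. Apply a field along $z$ for a short time $\tau_p\le1$, with $\int|b_z|\,dt=\pi$ and $b_z$ of one sign.
3. Hold the gas at zero field for another time $\tau$.

**Theorem 3 (complete transfer).** *For every $F$ and all scattering lengths, and for sufficiently small $\delta_R$, the final state satisfies*

$$
\big\|\Phi-e^{i\theta_0}\chi\,e^{-2iF\phi}|F\rangle\big\|_X\le C(\delta_R+\tau_p)\tag{11}
$$

*for some constant phase $\theta_0$. The fraction of atoms outside $m=F$ and the deficit $2F-\ell$ are both $O\big((\delta_R+\tau_p)^2\big)$.*

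*Proof.* Put $p=s_\rho+s_z$ and $q=s_\rho-s_z$. At zero field, Eq. 8 becomes

$$
\dot p=(\alpha-\beta)\,q\,s_\phi,\qquad\dot q=-(\alpha+\beta)\,p\,s_\phi,\qquad\dot s_\phi=\beta\,p\,q .
$$

Substitution shows that the solution starting at $\mathbf s=-\mathbf e_z$ is

$$
q=\cos\theta,\qquad s_\phi=-\sqrt{\frac{\beta}{\alpha+\beta}}\,\sin\theta,\qquad p=-\sqrt{1+\frac{\alpha-\beta}{\alpha+\beta}\sin^2\theta},
$$

where $\theta(0)=0$ and $\dot\theta=\sqrt{\beta[\alpha+\beta+(\alpha-\beta)\sin^2\theta]}$. At time $\tau$ we have $\theta=\pi$, so $p=q=-1$ and $\mathbf s=-\mathbf e_\rho$.

An instantaneous pulse turns $\mathbf s$ into $+\mathbf e_\rho$, for which $p=q=1$. The equations are invariant under $(p,q,s_\phi)\mapsto(-p,q,-s_\phi)$. A second interval $\tau$ therefore leads to $p=1$ and $q=-1$, which is $\mathbf s=+\mathbf e_z$. Equation 9 identifies the final spinor.

Now let the pulse have finite length. In the frame rotating with the field, the right side of Eq. 7 and its $\phi$ derivatives are bounded independently of $\tau_p$. The pulse therefore acts as the ideal rotation up to $O(\tau_p)$ in $C^3(S^1)$. By Grönwall's inequality, the error is still $O(\tau_p)$ after step 3.

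Theorem 2 with $\Lambda=\pi$ now gives Eq. 11. The population outside $m=F$ is at most the squared $L^2$ error, and by Eq. 2 the deficit $2F-\ell$ is at most $2F$ times that population. ∎

The angular momentum is transferred during the two field-free intervals. The pulse commutes with both $F_z$ and $L_z$ and only redirects the dipolar torque. The use of a demagnetizing field to drive a reversal parallels precessional switching in magnetic films (*18*).

The result is stable. A general initial perturbation adds $C$ times its $X$ norm to Eq. 11, by Theorem 2. A small uniform stray field $\mathbf b'$ in any direction adds $C\int|\mathbf b'|\,dt$, by Grönwall's inequality for Eq. 7. Since the $X$ norm controls the maximum norm, the phase of $\Phi_F$ winds exactly $-2F$ times along every circle on which $\chi$ exceeds the error.

Consider, for example, a Gaussian cross section with widths $\sigma_1<\sigma_2$, far from the wall. Equation 6 gives

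$$
\alpha=\frac{\nu_{\max}}4,\qquad\beta=\alpha\,\frac{\sigma_2-\sigma_1}{\sigma_2+\sigma_1}.
$$

With $n_0=\bar n\nu_{\max}$ and $\sigma_2=3\sigma_1$, the protocol takes about $13.5/\Omega$. For the flat cross sections of Appendix E, both $\alpha/\nu_{\max}$ and $\beta/\nu_{\max}$ tend to $\frac12$, and the duration tends to $\sqrt2\,\pi/\Omega$. A static trap thus comes within a factor of $\sqrt2$ of the speed limit.

## Transfer at the speed limit

The remaining factor disappears if the cross section is tilted during the transfer. In this section, time is in physical units.

**Theorem 4 (the speed limit is sharp).** *Fix any $F$, scattering lengths, atom number $N$, density $n_0$ and tolerance $\delta>0$. There is an axisymmetric ring trap such that, in the axial field*

$$
g_F\mu_{\rm B}B_z(t)=-\hbar\Omega\,\frac{\cos\Omega t}{1+\sin^2\Omega t},\tag{12}
$$

*the initially polarized gas satisfies $n\le n_0$ and*

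$$
F(1-\cos\Omega t)-\delta\le\ell(t)\le F(1-\cos\Omega t)\qquad\text{for all }0\le t\le\pi/\Omega .
$$

*At $t=\pi/\Omega$, $\Phi$ lies within $\delta$ of $\chi e^{-2iF\phi}|F\rangle$ in $L^2$, up to a constant phase.*

*Proof.* Write $S=\sin\Omega t$ and $Q=\sqrt{1+S^2}$. In the local frame $(\mathbf e_\rho,\mathbf e_\phi,\mathbf e_z)$, define the unit vectors

$$
\mathbf d=\frac1{\sqrt2}\big(Q,\;0,\;-\cos\Omega t\big),\qquad\mathbf s_*=\Big(\frac{S^2}{Q},\;\frac SQ,\;-\cos\Omega t\Big).
$$

The vector $\mathbf d$ lies in the $(\rho,z)$ plane and turns smoothly from $45^\circ$ below the horizontal to $45^\circ$ above it. Direct calculation gives

$$
\mathbf s_*\cdot\mathbf d=\frac1{\sqrt2},\qquad\mathbf d\times\mathbf s_*=\frac1{\sqrt2}\Big(\frac{S\cos\Omega t}{Q},\;\frac{\cos\Omega t}{Q},\;S\Big),
$$

$$
\dot{\mathbf s}_*=\Omega\Big(\frac{S(2+S^2)\cos\Omega t}{Q^3},\;\frac{\cos\Omega t}{Q^3},\;S\Big).
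$$

Comparing components shows that

$$
\dot{\mathbf s}_*=\Big[2\Omega\,\mathbf d\mathbf d^{\mathrm T}\mathbf s_*-\frac{\Omega\cos\Omega t}{Q^2}\,\mathbf e_z\Big]\times\mathbf s_* .\tag{13}
$$

This is Eq. 8 with the field of Eq. 12 and with $\omega A=2\Omega\,\mathbf d\mathbf d^{\mathrm T}$. The solution starts at $-\mathbf e_z$ and has $F(1+s_{*z})=F(1-\cos\Omega t)$.

It remains to realize this tensor. Let $\delta'>0$. Appendix E constructs a smooth potential whose ground state is a flat strip, with $A/\nu_{\max}$ within $\delta'$ of the projector onto the normal of the strip. Turn this potential rigidly within the disc so that its normal is $\mathbf d(t)$, and choose

$$
\bar n=\frac{n_0}{(1+\delta')\,\nu_{\max}}.
$$

Then $\omega A=2\Omega\,[\mathbf d\mathbf d^{\mathrm T}+O(\delta')]$. By Grönwall's inequality, the solution of Eq. 8 stays within $C'\delta'$ of $\mathbf s_*$ on $[0,\pi/\Omega]$, where $C'$ is an absolute constant.

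Fix $\delta'$ small compared with $\delta/F$, and then let $R\to\infty$ at fixed $N$ and $\bar n$. Theorem 2 gives $\Phi-\chi\zeta\to0$ uniformly in space and time. The peak density tends to $n_0/(1+\delta')$, so $n\le n_0$ for large $R$. Also $\ell-F(1+s_z)\to0$ uniformly, which gives the lower bound. The upper bound is Theorem 1, and Eq. 9 identifies the final state. ∎

Theorems 1 and 4 together solve the time-optimal problem. Among all axisymmetric traps and axial fields that keep the density at most $n_0$, the infimum of the time needed to transfer $\ell\hbar$ per atom is

$$
T_{\min}(\ell)=\frac{2\hbar}{\mu_0(g_F\mu_{\rm B})^2Fn_0}\,\arccos\Big(1-\frac\ell F\Big),\qquad0<\ell<2F.\tag{14}
$$

It is independent of the atom number, the mass and all scattering lengths, and it tends to $\pi/\Omega$ for complete transfer.

## Accumulation of mass circulation

The ceiling of $2F\hbar$ applies to one reversal. A uniform transverse $\pi$ pulse restores the spin without removing the circulation, so the transfer can be repeated.

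**Corollary.** *Fix $k\ge1$. Apply the static protocol $k$ times, with a uniform transverse $\pi$ pulse of duration $\tau_p$ between successive runs. For sufficiently small $\delta_R$, the final state is within $C_k(\delta_R+\tau_p)$ of $\chi e^{-2ikF\phi}|F\rangle$ in the $X$ norm, up to a constant phase. In particular, $\langle L_z\rangle/\hbar=-2kF+O(\delta_R+\tau_p)$.*

*Proof.* Equation 7 is unchanged when $\zeta$ is multiplied by $e^{ij\phi}$ with $j$ an integer. Each ideal run therefore maps $e^{ij\phi}|{-F}\rangle$ to $e^{i(j-2F)\phi}|F\rangle$, up to a constant phase. An ideal transverse pulse maps $|F\rangle$ to $|{-F}\rangle$, again with a phase independent of $\phi$. Finite pulses contribute errors $O(\tau_p)$, as in Theorem 3. Now apply Theorem 2 to the whole sequence, with $\Lambda=(2k-1)\pi$. ∎

The gain of $2F$ quanta per cycle equals that of the topological vortex pump (*11*), which uses quadrupole and hexapole fields. Here every applied field is uniform, and the MDDI performs all of the conversion from spin to orbital motion.

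## Conclusion and Discussion

We have determined the largest and fastest EdH transfer in spinor-dipolar GP theory. The partial transfer observed in (*2*) can be made complete, leaving a single spin component with winding number $-2F$, and Eq. 14 gives the exact minimum time. Neither conclusion depends on the spin-dependent scattering lengths, because the gas remains close to a spin-coherent state at every point.

The time scales are those of present experiments. A Thomas–Fermi estimate for the cloud of (*2*) gives $n_0\approx3.8\times10^{20}\,\mathrm{m^{-3}}$, for which the limit for all $12\hbar$ is $\pi/\Omega\approx2$ ms. As an example of the static protocol, take $3\times10^3$ europium atoms in a ring of radius $50\,\mu$m, with transverse frequencies of 6.6 and 0.73 kHz. Then $n_0\approx10^{20}\,\mathrm{m^{-3}}$ and $\Omega\approx420\,\mathrm{s^{-1}}$. Equation 10 gives a duration of about 32 ms, and the pulse area is 31 nT ms. The winding could be read out with the interferometer of (*2*).

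These numbers indicate scales and do not guarantee a fidelity. We have not evaluated the constant in Theorem 2, and in this example the peak contact energy is about two thirds of the lowest transverse level spacing. The theorems also concern the loss-free mean-field equation. They omit quantum and thermal fluctuations, and they omit the spin-dependent loss reported in (*2*). Whether local polarization suppresses that loss is a question for experiment.

## Appendix A: Function spaces and linear evolution

Throughout the appendices, $C$ is independent of $\varepsilon$ and $\eta$. Let $\mathcal T$ be the solid torus in units of $w$, and put $\varrho=1+\eta y_1$. All norms on $\mathcal T$ and $\mathbb R^3$ use the measure

$$
\frac{\eta\,d^3x}{2\pi}=\varrho\,d^2y\,\frac{d\phi}{2\pi}.
$$

With $H^2$ defined by Cartesian derivatives, set

$$
\|u\|_Y=\|u\|_{H^2}+\|\partial_\phi u\|_{H^2},
$$

where $\partial_\phi$ acts on each spinor or Cartesian component. The space $X$ consists of those $u\in Y(\mathcal T)$ that vanish on the wall, with the same norm.

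**Products.** The commutator of $\partial_\phi$ with a Cartesian derivative is zero or, up to sign, another Cartesian derivative. Also $\partial_{y_1}=\cos\phi\,\partial_{x_1}+\sin\phi\,\partial_{x_2}$ and $\partial_{y_2}=\partial_{x_3}$. Consequently, a Cartesian derivative of $u$ of order $j\le2$ is bounded in $H^1(S^1;H^{2-j}(D))$ by $C\|u\|_Y$.

On the disc, $H^2\subset L^\infty$, and multiplication is bounded from $H^2\times L^2$ and from $H^1\times H^1$ into $L^2$. On the circle, $H^1$ is an algebra contained in $L^\infty$. The Leibniz rule gives

$$
\|u\|_\infty\le C\|u\|_Y,\qquad\|uu'\|_Y\le C\|u\|_Y\|u'\|_Y.\tag{A1}
$$

Conversely, Cartesian derivatives are combinations of $\partial_y$ and $(\eta/\varrho)\partial_\phi$ with bounded smooth coefficients. Hence

$$
\|u\|_Y\le C\max_{j\le3}\sup_\phi\|\partial_\phi^ju\|_{H^2(D)}.\tag{A2}
$$

**Nonlinearity.** The projection $P$ is a contraction on $H^2(\mathbb R^3)$ and commutes with the rotation generator $\partial_\phi-\mathbf e_z\times$. It is therefore bounded on $Y(\mathbb R^3)$, uniformly in $\eta$.

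If $\Phi,\Phi'\in X$, then $\Phi^\dagger\mathbf F\Phi'$ vanishes on the wall together with its gradient, and so does its $\phi$ derivative. Its extension by zero thus lies in $Y(\mathbb R^3)$ with the same norm. With Eq. A1, this shows that $\mathcal N$ maps $X$ into $X$, and

$$
\|\mathcal N(\Phi)-\mathcal N(\Phi')\|_X\le C\big(\|\Phi\|_X+\|\Phi'\|_X\big)^2\|\Phi-\Phi'\|_X.\tag{A3}
$$

**Linear evolution.** For $u\in H^2\cap H_0^1$ on a smooth bounded domain,

$$
\int|\Delta u|^2=\int|\nabla^2u|^2+\int_{\rm wall}(k_1+k_2)\,|\partial_{\rm n}u|^2,
$$

where $k_1,k_2$ are the principal curvatures, positive for a ball (*19*). On our torus, $k_1+k_2=1+\eta y_1/\varrho>0$. With $H(t)=-\Delta+v-e$, the norm $\|u\|+\|H(t)u\|$ is therefore uniformly equivalent to $\|u\|_{H^2}$.

Let $i\dot u=(\varepsilon^{-1}H+\mathbf b\cdot\mathbf F)u$. Then $Hu$ solves the same equation with the source $i(\dot v-\dot e)u$, which is bounded in $L^2$ by $C\|u\|$. Unitarity gives

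$$
\|H(t)u(t)\|\le\|H(t')u(t')\|+C|t-t'|\,\|u(t')\| .
$$

The operator $\partial_\phi$ commutes with this evolution, because $\mathbf b$ is uniform and $v$ does not depend on $\phi$. The propagator $\mathcal U$ thus satisfies

$$
\|\mathcal U(t,t')\|_{X\to X}\le C,\qquad0\le t'\le t\le T.\tag{A4}
$$

## Appendix B: Dipole field of a thin ring

Let $U(y)=(2\pi)^{-1}\int\ln|y-y'|\,\nu(y')\,d^2y'$, so that $\Delta_yU=\nu$. Put

$$
K=\sum_{i,j}(\partial_i\partial_jU)\,\mathbf e_i\mathbf e_j^{\mathrm T}.
$$

By Plancherel's theorem, $A=\int\chi^2K\,d^2y$. Since $\nu\in H^2(\mathbb R^2)$, we have $U\in H^4_{\rm loc}$. For $|y|\ge2$, $U=O(\ln|y|)$, and its derivatives of order $j\ge1$ are $O(|y|^{-j})$.

**Lemma.** *For a smooth periodic vector field $\mathbf s(\phi)$,*

$$
\|P(\nu\mathbf s)-K\mathbf s\|_{Y(\mathcal T)}\le C\eta\ln(1/\eta),\tag{B1}
$$

*where $C$ depends on $\|\nu\|_{H^2}$ and finitely many derivatives of $\mathbf s$.*

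*Proof.* Choose a smooth cutoff $\Theta$ equal to 1 for $|y|\le\frac14$ and to 0 for $|y|\ge\frac12$. Put $\Theta_\eta(y)=\Theta(\eta y)$ and $\mathbf W=\Theta_\eta U\mathbf s$. This field has compact support in $\mathbb R^3$, and $\frac12\le\varrho\le\frac32$ on its support.

The Laplacian is $\Delta=\Delta_y+(\eta/\varrho)\partial_{y_1}+(\eta/\varrho)^2\partial_\phi^2$. Hence $\Delta\mathbf W=\nu\mathbf s+\mathbf r$, with

$$
\mathbf r=\Big[2\nabla_y\Theta_\eta\cdot\nabla_yU+U\Delta_y\Theta_\eta+\frac\eta\varrho\,\partial_{y_1}(\Theta_\eta U)\Big]\mathbf s+\frac{\eta^2}{\varrho^2}\,\Theta_\eta U\,\partial_\phi^2\mathbf s .
$$

The support has area $O(\eta^{-2})$ in $y$. The part $(\eta/\varrho)\Theta_\eta(\partial_{y_1}U)\mathbf s$ has $L^2$ norm $O(\eta\sqrt{\ln(1/\eta)})$. Every other part is pointwise $O(\eta^2\ln(1/\eta))$ and so has $L^2$ norm $O(\eta\ln(1/\eta))$. The same estimates hold after up to two $y$ derivatives and three $\phi$ derivatives. Thus $\|\mathbf r\|_{Y(\mathbb R^3)}\le C\eta\ln(1/\eta)$.

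The identity $P\Delta\mathbf W=\nabla(\nabla\cdot\mathbf W)$ gives

$$
P(\nu\mathbf s)=\nabla(\nabla\cdot\mathbf W)-P\mathbf r .
$$

On $\mathcal T$ the cutoff equals 1, and

$$
\nabla\cdot\mathbf W=\sum_j(\partial_jU)\,\mathbf e_j\cdot\mathbf s+\frac\eta\varrho\,U\,\mathbf e_\phi\cdot\partial_\phi\mathbf s .
$$

By Eq. A2, the gradient of this expression is $K\mathbf s+O(\eta)$ in $Y(\mathcal T)$. The boundedness of $P$ on $Y(\mathbb R^3)$ completes the proof. ∎

## Appendix C: Proof of Theorem 2

Put $h(t)=-\Delta_y+v-e$ on $D$, with Dirichlet conditions. Its zero eigenvalue is simple and is separated by a gap that is uniform on $[0,T]$. Both $\chi$ and the inverse of $h$ on the complement of $\chi$ depend smoothly on $t$.

Equation 7 is an ordinary differential equation that preserves $|\zeta|=1$. By Grönwall's inequality, each $\phi$ derivative of $\zeta$ is bounded on $[0,T]$, and each $\phi$ derivative of $\partial_t\zeta$ is $O(1+|\mathbf b(t)|)$. The constants depend only on the data fixed in the theorem.

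**Approximate solution.** Define

$$
\Gamma=\gamma\Big(\chi^2-\int\chi^4d^2y\Big)\chi\zeta+\chi\,\big((K-A)\mathbf s\big)\cdot\mathbf F\zeta-i\dot\chi\,\zeta .
$$

We have $\int\chi\Gamma\,d^2y=0$, because $A=\int\chi^2K\,d^2y$ and $\int\chi\dot\chi\,d^2y=0$. There is therefore a unique $\xi$ orthogonal to $\chi$ with $h\xi=-\Gamma$.

The function $\xi$ is a finite sum of products. In each product, one factor belongs to $C^1([0,T];H^2\cap H^1_0(D))$ and the other is a polynomial in $\zeta$, $\zeta^*$, $\cos\phi$ and $\sin\phi$. By Eq. A2, $\xi$ and $\partial_\phi^2\xi$ are bounded in $X$, and $\|\partial_t\xi\|_X\le C(1+|\mathbf b|)$. Set

$$
\Phi_{\rm a}=\varrho^{-1/2}(\chi\zeta+\varepsilon\xi),\qquad\text{so that}\qquad\|\Phi_{\rm a}-\chi\zeta\|_X\le C(\varepsilon+\eta).\tag{C1}
$$

**Residual.** Let $E$ be the left side of Eq. 5 minus its right side, evaluated at $\Phi_{\rm a}$. We use the identity

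$$
\Delta(\varrho^{-1/2}u)=\varrho^{-1/2}\big[\Delta_y+(\eta/\varrho)^2(\partial_\phi^2+\tfrac14)\big]u .
$$

Since $\zeta$ is spin coherent, $\mathbf s\cdot\mathbf F\zeta=F\zeta$. Together with the second property of $\mathcal C$, this gives

$$
\mathcal N(\chi\zeta)=\gamma\chi^3\zeta+\chi\,\big(P(\nu\mathbf s)\big)\cdot\mathbf F\zeta .
$$

Inserting Eq. 7, $h\chi=0$ and $h\xi=-\Gamma$, we find

$$
\begin{aligned}
\varrho^{1/2}E={}&\chi\,\big(K\mathbf s-P(\nu\mathbf s)\big)\cdot\mathbf F\zeta+\big[\mathcal N(\chi\zeta)-\varrho^{1/2}\mathcal N(\Phi_{\rm a})\big]\\
&+\varepsilon\,(i\partial_t-\mathbf b\cdot\mathbf F)\xi+\frac{\eta^2}{\varepsilon\varrho^2}\big(\partial_\phi^2+\tfrac14\big)(\chi\zeta+\varepsilon\xi).
\end{aligned}
$$

All four terms vanish on the wall. In $X$, the first is $O(\eta\ln(1/\eta))$ by Eqs. B1 and A1. The second is $O(\varepsilon+\eta)$ by Eqs. A3 and C1. The third is $O(\varepsilon(1+|\mathbf b|))$, and the fourth is $O(\eta^2/\varepsilon)$. Hence

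$$
\int_0^T\|E\|_X\,dt\le C\delta_R .
$$

**Stability.** By Eqs. A3 and A4, a contraction argument for the Duhamel formula gives a unique local solution $\Phi$ in $X$. It continues as long as its norm stays bounded. Put $Z(t)=\|\Phi(t)-\Phi_{\rm a}(t)\|_X$. As long as $Z\le1$, the same estimates give

$$
Z(t)\le C\delta+C\int_0^tZ(t')\,dt',
$$

and thus $Z(t)\le Ce^{CT}\delta$. Choose $\delta_*$ so that this is less than $\frac12$. Then $Z$ never reaches 1, and the solution exists on $[0,T]$. Equation C1 completes the proof. ∎

## Appendix D: Preparation of the polarized state

The state $\varrho^{-1/2}\chi|{-F}\rangle$ is normalized and is within $O(\eta)$ of $\chi|{-F}\rangle$ in $X$.

Now suppose that $a_{2F}\ge a_{\rm dd}$, which is equivalent to $\gamma\ge0$. For europium, $a_{12}=110a_{\rm B}$ and $a_{\rm dd}\approx60a_{\rm B}$. The polarized ground state $\psi|{-F}\rangle$ minimizes

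$$
\varepsilon^{-1}\langle\psi,H(0)\psi\rangle+\tfrac12\big\langle|\psi|^2,(\gamma+FP_{zz})|\psi|^2\big\rangle,\qquad\|\psi\|=1 .
$$

The interaction is nonnegative and convex in $|\psi|^2$. The usual convexity argument gives a unique positive minimizer, which is therefore axisymmetric.

Put $u=\varrho^{1/2}\psi$. Comparison with the trial function $u=\chi$ gives $\langle u,hu\rangle\le C(\varepsilon+\eta^2)$. Thus $u$ is bounded in $H^1(D)$, and the spectral gap gives $\langle\chi,u\rangle\ge\frac12$ for small $\delta_R$.

The Euler–Lagrange equation is $hu=\lambda u+r$, where

$$
r=\frac{\eta^2}{4\varrho^2}\,u-\varepsilon\,\big[(\gamma+FP_{zz})\psi^2\big]u .
$$

Since $H^1(D)\subset L^6(D)$ and $P$ is bounded on $L^3(\mathbb R^3)$, we have $\|r\|\le C(\varepsilon+\eta^2)$. Projection onto $\chi$ gives the same bound for $|\lambda|$, and hence for $\|hu\|$. Elliptic regularity, the gap and the normalization now give $\|u-\chi\|_{H^2(D)}\le C(\varepsilon+\eta^2)$. By Eq. A2, $\|\psi-\chi\|_X\le C(\varepsilon+\eta)\le C\delta_R$.

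## Appendix E: Flat cross sections

Let $\mathbf d$ be a unit vector in the $y$ plane. Consider a centered rectangle with width $\lambda<1$ along $\mathbf d$ and length 1 across it. Let $\nu_\lambda$ be its indicator function divided by $\lambda$. Then $\int\nu_\lambda^2=\max\nu_\lambda=1/\lambda$.

By Eq. 6, $A/\nu_{\max}$ is the average of $\mathbf k\mathbf k^{\mathrm T}/k^2$ over the probability density proportional to $|\hat\nu_\lambda|^2$. Under this density, the components of $\mathbf k$ along and across $\mathbf d$ are $q_1/\lambda$ and $q_2$. Here $q_1$ and $q_2$ are independent, each with density proportional to $\sin^2(q/2)/q^2$. Dominated convergence gives

$$
A/\nu_{\max}\to\mathbf d\mathbf d^{\mathrm T}\qquad(\lambda\to0).
$$

Fix a small $\lambda$. Mollify $\sqrt{\nu_\lambda}$ with a narrow nonnegative radial kernel. Add a small positive multiple of $J_0(j_0|y|)$, where $j_0$ is the first zero of the Bessel function $J_0$, and normalize. The resulting $\chi$ is smooth, positive in the open disc and zero on the wall. It can be chosen with $\chi^2$ arbitrarily close to $\nu_\lambda$ in $L^2$ and with $\max\chi^2$ arbitrarily close to $1/\lambda$. Since $A$ depends continuously on $\nu\in L^2$, the ratio $A/\nu_{\max}$ is as close to $\mathbf d\mathbf d^{\mathrm T}$ as desired. The construction preserves the reflection symmetries of the rectangle, so $\mathbf d$ is a principal axis.

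Finally, put $v=\Delta_y\chi/\chi$. This function is smooth on the closed disc, because it equals $-j_0^2$ near the wall. Being a positive Dirichlet eigenfunction of $-\Delta_y+v$, $\chi$ is its ground state. A rigid rotation of $v$ within the disc rotates $\chi$ and $A$ and leaves $\nu_{\max}$ unchanged, as Theorem 4 requires.
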